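\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathrm N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spn}[1]{\lVert #1\rVert_{\rm sp}}
\newcommand{\frn}[1]{\lVert #1\rVert_{\rm F}}

\title{A short proof of the Bayesian theory of\\ sparse linear regression with nuisance parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeong and Ghosal proved posterior contraction, a Gaussian mixture approximation and selection consistency for spike-and-slab priors in Gaussian regression with a nuisance parameter of arbitrary dimension. We give a short, self-contained proof of all six of their general theorems. It uses neither tests nor chaining. The remainder of the likelihood expansion is bounded one parameter value at a time, and Fubini's theorem carries the bound over to the posterior. The entropy integral and separability assumptions are no longer needed. In several of their examples, the requirement $s_0^5\log^3p=o(n)$ for the Bernstein--von Mises theorem becomes $s_0^3\log^3p=o(n)$.
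\end{abstract}

\tableofcontents

\section{Introduction}

For sparse linear regression with known noise level, Castillo, Schmidt-Hieber and van der Vaart \cite{CSV} showed that a spike-and-slab posterior contracts at the optimal rate, is close to a mixture of normal laws, and selects the true model. Unknown symmetric error densities were treated in \cite{CLD}, and unknown covariance matrices in \cite{NJG}. Jeong and Ghosal \cite{JG} then covered a large class of nuisance structures at once, through the model
\begin{equation}\label{model}
Y_i=X_i\theta+\xi_{\eta,i}+\varepsilon_i,\qquad \varepsilon_i\sim\N_{m_i}(0,\Delta_{\eta,i})\ \text{independently},\qquad i=1,\dots,n.
\end{equation}
Here $\theta\in\R^p$ is sparse, $p>n$, $1\le m_i\le\overline m$ with $\overline m$ allowed to grow, and $\eta$ ranges over a set $\mathbb H$ of any dimension.

The central result of \cite{JG} is the approximation of the posterior of $\theta$ by a Gaussian mixture (Theorem~\ref{t5} below). It rests on three contraction theorems and is accompanied by theorems on optimal rates and on selection. Their proof, the only one we know of, builds local tests and combines them over a sieve. It then bounds a Gaussian process indexed by $\eta$ by chaining, expands the likelihood separately for the rates and for the approximation, and analyzes a second posterior in which $\theta$ is known.

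We prove all six theorems, with the same conclusions and under weaker assumptions, using only Gaussian integrals, Fubini's theorem and elementary inequalities. No result of \cite{JG} is used in the proofs. There are three simplifications.

First, the remainder of the likelihood expansion need not be small for every $\eta$, but only for most draws from the posterior. Suppose that a statement about $(\theta,\eta,Y)$ fails with exponentially small probability when $Y$ is generated from $(\theta,\eta)$ itself. Then it holds for most posterior draws when $Y$ is generated from the truth (Lemma~\ref{transfer}). For one fixed $(\theta,\eta)$ the remainder is controlled by a chi-squared tail bound, so chaining is unnecessary.

Second, we localize after shifting the nuisance parameter, so that the good set is a product. The integral over the nuisance parameter then cancels from Bayes' formula (Lemma~\ref{reduce}). No second posterior is needed, and one expansion serves for both the rates and the approximation.

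Third, a likelihood ratio that is bounded above can be traded for a fractional power of itself, whose mean is explicit. This replaces the tests. It also gives the optimal rate and the tails of the approximating mixture in a single computation (Lemma~\ref{gauss}).

The ingredients have precedents. Lemma~\ref{transfer} is the argument of Schwartz \cite{Sch} and Ghosal, Ghosh and van der Vaart \cite{GGV}, applied to data-dependent sets. Kleijn \cite{Kle} uses the same mechanism to turn credible sets into confidence sets. The fractional power device is due to Walker and Hjort \cite{WH}, upper brackets appear in \cite{BSW,Zha}, and recovery from the R\'enyi divergence follows \cite{NJG,JG}. The shift of the nuisance parameter is that of \cite{JG} and goes back to \cite{BK,Cas}. The comparison of mixture weights follows \cite{CSV}. We sum the weights in expectation as in Rossell \cite{Ros}, using fractional moments as Li and Lu \cite{LL} do for generalized linear models. A different alternative to the usual semiparametric argument, for scalar functionals and the bounded Lipschitz distance, is the use of Stein's method by Rosa \cite{Rosa}. Our contribution is the use of Lemma~\ref{transfer} in place of chaining, and the short route that this opens.

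\subsection{Examples}

Model \eqref{model} includes multiple responses with missing components, parametric correlation structures, mixed effects, sparse precision matrices and nonparametric heteroskedasticity. In all of these $\xi_{\eta,i}=0$. It also includes measurement error models and partial linear models, in which $\eta$ enters the mean. Details are in \cite[Section 1.1]{JG}.

\subsection{Outline}

Section~\ref{s2} fixes the notation and the prior. Sections~\ref{s3} and~\ref{s4} state the theorems, numbered as in the arXiv version of \cite{JG}, and show that the assumptions made there imply ours. Section~\ref{s5} records the gain in the examples. The proofs are in Appendix~\ref{sA}, and three elementary lemmas are in Appendix~\ref{sB}.

\section{Setup, notation, and prior specification}\label{s2}

\subsection{Notation}

Stacking the observations gives $Y\sim\N_{n_*}(X\theta+\xi_\eta,\Delta_\eta)$, where $n_*=\sum_im_i$ and $\Delta_\eta$ is block diagonal. Denote this law by $\PP_{\theta,\eta}$ and its density by $p_{\theta,\eta}$. The subscript $0$ refers to the true value $(\theta_0,\eta_0)$. The likelihood ratio and the average R\'enyi divergence of order $1/2$ are
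\[
\Lambda=\Lambda(\theta,\eta)=(p_{\theta,\eta}/p_0)(Y),\qquad R_n(\theta,\eta)=-n^{-1}\log\E_0\Lambda^{1/2}.
\]
Let $S_\theta$ be the support of $\theta$ and $s_\theta=|S_\theta|$, and write $S_0,s_0$ for $\theta_0$. The norm $\norm\cdot$ is Euclidean, $\spn\cdot$ and $\frn\cdot$ are the spectral and Frobenius norms, and $\norm X_*$ is the largest norm of a column of $X$. The smallest eigenvalue is $\rho_{\min}$. Put $d_n^2=d_{A,n}^2+d_{B,n}^2$, where
\[
d_{A,n}^2(\eta_1,\eta_2)=n^{-1}\norm{\xi_{\eta_1}-\xi_{\eta_2}}^2,\qquad d_{B,n}^2(\eta_1,\eta_2)=n^{-1}\frn{\Delta_{\eta_1}-\Delta_{\eta_2}}^2.
\]
The compatibility numbers, taken to be $1$ for $s<1$, are
\[
\phi_1(s)=\inf_{1\le s_\theta\le s}\frac{\norm{X\theta}\sqrt{s_\theta}}{\norm X_*\norm\theta_1},\qquad
\phi_2(s)=\inf_{1\le s_\theta\le s}\frac{\norm{X\theta}}{\norm X_*\norm\theta}.
\]
With $W=\Delta_{\eta_0}^{-1/2}$, we standardize by setting
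\[
U=W(Y-X\theta_0-\xi_{\eta_0}),\qquad \tilde X=WX,\qquad b_\eta=W(\xi_\eta-\xi_{\eta_0}),\qquad V_\eta=W\Delta_\eta W.
\]
Under $\PP_{\theta,\eta}$ we have $U\sim\N(\mu,V_\eta)$ with $\mu=\tilde X(\theta-\theta_0)+b_\eta$. Under $\PP_0$, $U$ is standard normal.

A random probability measure $Q$ \emph{concentrates on} a set $\cB$, which may depend on $Y$, if $\E_0Q(\cB^c)\to0$. All maps are assumed measurable, and inequalities are asserted for large $n$. The letter $C$ denotes a constant that may change from line to line. As in \cite{JG}, the constants in the assumptions (here $K_1,B,M_1,M$, chosen in this order) are fixed and sufficiently large.

\subsection{Prior for the high-dimensional coefficients}

The prior draws a size $s$ from $\pi_p$ and a support $S$ uniformly among the sets of that size. The coordinates in $S$ are then independent with density $(\lambda/2)e^{-\lambda|x|}$. For positive constants $A_j$ and $L_j$,
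\begin{equation}\label{prior}
A_1p^{-A_3}\le\frac{\pi_p(s)}{\pi_p(s-1)}\le A_2p^{-A_4}\quad(1\le s\le p),\qquad
\frac{\norm X_*}{L_1p^{L_2}}\le\lambda\le\frac{L_3\norm X_*}{\sqrt n}.
\end{equation}
Independently, $\eta$ receives a prior on a set $\cH\subset\mathbb H$. We write $\Pi$ for the joint prior and for its marginals.

\section{Posterior contraction rates}\label{s3}

The basic conditions are those of \cite{JG}.
\begin{enumerate}[leftmargin=3.5em]
\item[(C1)] For a positive nondecreasing $a_n=o(n)$ and some $\eta'\in\cH$,
\[
e_n:=a_n\max_i\frn{\Delta_{\eta',i}-\Delta_{\eta_0,i}}^2\to0,\qquad
\max_i\frn{\Delta_{\eta_1,i}-\Delta_{\eta_2,i}}^2\le a_nd_{B,n}^2(\eta_1,\eta_2)\ \text{ on }\cH.
\]
\item[(C2)] $\log\Pi\{d_n(\eta,\eta_0)\le\bar\epsilon_n\}\gtrsim-n\bar\epsilon_n^2$, where $a_n\bar\epsilon_n^2\to0$ and $n\bar\epsilon_n^2\to\infty$.
\item[(C3)] $\norm{\theta_0}_\infty\lesssim\lambda^{-1}\log p$.
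\item[(C4)] The eigenvalues of $\Delta_{\eta_0}$ are bounded away from $0$ and $\infty$.
\end{enumerate}
Throughout, we put
\[
\bar s_\star=n\bar\epsilon_n^2/\log p,\qquad s_\star=s_0\vee\bar s_\star,\qquad T=s_\star\log p\to\infty.
\]

\subsection{R\'enyi contraction and recovery}

\begin{theorem}[Dimension]\label{t1}
Under {\rm(C1)--(C4)}, the posterior concentrates on $\{s_\theta\le K_1s_\star\}$.
\end{theorem}

A rate requires a sieve. Below, $N$ denotes the covering number.
\begin{enumerate}[leftmargin=3.5em]
\item[(C5)] There are $\gamma_n>0$, $\epsilon_n$ with $n\epsilon_n^2\gtrsim s_\star\log(p\vee\overline m\vee\gamma_n)$, and $\cH_n\subset\cH$ such that
\[
\inf_{\eta\in\cH_n}\rho_{\min}(\Delta_\eta)\ge\frac1{\gamma_n},\qquad
\log N\Big(\frac1{6\overline m\gamma_nn^{3/2}},\cH_n,d_n\Big)\lesssim n\epsilon_n^2,\qquad
e^{BT}\Pi(\cH\setminus\cH_n)\to0.
\]
\end{enumerate}

\begin{theorem}[Contraction rate, R\'enyi]\label{t2}
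Under {\rm(C1)--(C5)}, the posterior concentrates on $\{R_n\le K_2\epsilon_n^2\}$ for some constant $K_2$.
\end{theorem}

The next two conditions allow us to pass to the parameters themselves.
\begin{enumerate}[leftmargin=3.5em]
\item[(C5$^*$)] Condition (C5) holds with $\epsilon_n^2=T/n$, and $a_n\epsilon_n^2\to0$.
\item[(C6)] There are $c>0$ and $\eta_*\in\mathbb H$ with $d_{A,n}(\eta_*,\eta_0)\lesssim\epsilon_n$ such that $u=X(\theta-\theta_0)$ and $w=\xi_\eta-\xi_{\eta_*}$ satisfy $u^Tw\ge(c-\frac12)(\norm u^2+\norm w^2)$ on
\[
\mathcal A_n=\big\{(\theta,\eta)\in\R^p\times\cH:\ s_\theta\le K_1s_\star,\ \norm{u+\xi_\eta-\xi_{\eta_0}}^2+nd_{B,n}^2(\eta,\eta_0)\le M_1T\big\}.
\]
\end{enumerate}
We write (C) for the combination of (C1)--(C4), (C5$^*$) and (C6).

\begin{theorem}[Recovery]\label{t3}
Under {\rm(C)}, for some constant $K_3$, the posterior concentrates on the set where $\norm{X(\theta-\theta_0)}\le K_3\sqrt T$, $d_n(\eta,\eta_0)\le K_3\epsilon_n$, and
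\[
\norm{\theta-\theta_0}_1\le\frac{K_3s_\star\sqrt{\log p}}{\phi_1(K_1s_\star+s_0)\norm X_*},\qquad
\norm{\theta-\theta_0}\le\frac{K_3\sqrt{s_\star\log p}}{\phi_2(K_1s_\star+s_0)\norm X_*}.
\]
\end{theorem}

\subsection{Optimal posterior contraction for $\theta$}

To replace $s_\star$ by $s_0$, part of the regression function is absorbed into the nuisance parameter. As in \cite{JG}, let $H$ be a nonrandom orthogonal projection on $\R^{n_*}$, and let $\zeta=\tilde\eta_n(\theta,\eta)\in\cH$ be a map such that
\[
b_\zeta=b_\eta+H\tilde X(\theta-\theta_0),\qquad V_\zeta=V_\eta.
\]
Then $\mu=g_\theta+b_\zeta$, where
\[
g_\theta=(I-H)\tilde X(\theta-\theta_0).
\]
Let $\Pi_{n,\theta}$ be the prior law of $\zeta$ given $\theta$, assumed absolutely continuous with respect to $\Pi_{n,\theta_0}$. Define
\begin{gather*}
\Theta_n=\{\theta:s_\theta\le K_1s_\star,\ \norm{X(\theta-\theta_0)}\le M\sqrt T\},\qquad
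\cH_n^\circ=\{\zeta\in\cH:d_n(\zeta,\eta_0)\le M\epsilon_n\},\\
\kappa_n=\sqrt{e_n+a_n\epsilon_n^2},\qquad
\beta_n=\sup_{\zeta\in\cH_n^\circ}\norm{(I-H)b_\zeta},\qquad
j_n=\sup_{\theta\in\Theta_n,\,\zeta\in\cH_n^\circ}\Big|\log\frac{d\Pi_{n,\theta}}{d\Pi_{n,\theta_0}}(\zeta)\Big|.
\end{gather*}
The size of the remainder will be $\omega_n=\kappa_n\sqrt T+\beta_n$.
\begin{enumerate}[leftmargin=3.5em]
\item[(D1)] $\norm{(I-H)\tilde X\theta}\gtrsim\norm{\tilde X\theta}$ uniformly over $s_\theta\le K_1s_\star$.
\item[(D2)] $\omega_n^2=o((s_0\vee1)\log p)$ and $j_n=O(1)$.
\end{enumerate}

\begin{theorem}[Optimal posterior contraction]\label{t4}
Assume {\rm(C)}, and assume {\rm(D1)} and {\rm(D2)} along those $n$ for which $s_0\le\bar s_\star$. Then, for some constants $K_4$ and $K_5$, the posterior concentrates on the set where $s_\theta\le K_4s_0$, $\norm{X(\theta-\theta_0)}\le K_5\sqrt{s_0\log p}$, and
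\[
\norm{\theta-\theta_0}_1\le\frac{K_5s_0\sqrt{\log p}}{\phi_1((K_4+1)s_0)\norm X_*},\qquad
\norm{\theta-\theta_0}\le\frac{K_5\sqrt{s_0\log p}}{\phi_2((K_4+1)s_0)\norm X_*}.
\]
\end{theorem}

\begin{remark}
If $s_0\le\bar s_\star$, then $s_\star=\bar s_\star$ and $\epsilon_n=\bar\epsilon_n$. In that case condition (C8) of \cite{JG} consists of (D1) and $\beta_n^2=o((s_0\vee1)\log p)$, and their (C9) is $j_n=O(1)$. Their (C10) asks that $\kappa_n\sqrt{T/((s_0\vee1)\log p)}$ plus an entropy integral tend to zero. These imply (D1) and (D2). We do not use the entropy integral, their compatibility condition (C7), or their separability condition (C11).
\end{remark}

\section{Bernstein--von Mises and selection consistency}\label{s4}

\subsection{Shape approximation to the posterior distribution}

The approximating law is $\Pi^\infty(d\theta)\propto\Lambda^\star(\theta)\,\nu^\infty(d\theta)$, where
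\[
\Lambda^\star(\theta)=\exp\big\{g_\theta^TU-\tfrac12\norm{g_\theta}^2\big\},\qquad
\nu^\infty(d\theta)=\sum_{S:\,s=|S|\le K_1s_\star}\frac{\pi_p(s)}{\binom ps}\Big(\frac\lambda2\Big)^sd\theta_S\otimes\delta_0(d\theta_{S^c}).
\]
Completing the square shows that $\Pi^\infty=\sum_S\hat w_S\,\N(\hat\theta_S,\Gamma_S^{-1})\otimes\delta_0$, with $\hat w_S=\Pi^\infty(S_\theta=S)$ and
\[
\Gamma_S=\tilde X_S^T(I-H)\tilde X_S,\qquad \hat\theta_S=\Gamma_S^{-1}\tilde X_S^T(I-H)(U+\tilde X\theta_0).
\]
This is the mixture of \cite{JG}. We strengthen (D2) and add a compatibility condition.
\begin{enumerate}[leftmargin=3.5em]
\item[(D2$^*$)] $\omega_n^2T\to0$ and $j_n\to0$.
\item[(D3)] $\phi_1(K_1s_\star+s_0)\gtrsim1$.
\end{enumerate}

\begin{theorem}[Distributional approximation]\label{t5}
Under {\rm(C)}, {\rm(D1)}, {\rm(D2$^*$)} and {\rm(D3)},
\[
\E_0\norm{\Pi(\theta\in\cdot\mid Y)-\Pi^\infty}_{\rm TV}\to0.
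\]
\end{theorem}

\begin{remark}
Theorem 5 of \cite{JG} assumes (C), (D1), (D3) and separability, together with
\begin{equation}\label{old}
s_\star T\beta_n^2\to0,\qquad j_n\to0,\qquad T\{s_\star\kappa_n+\text{an entropy integral}\}\to0.
\end{equation}
There the suprema in $\beta_n$ and $j_n$ run over the sets
\[
\{s_\theta\le K_1s_\star,\ \norm X_*\norm{\theta-\theta_0}_1\le\hat M_1\sqrt{s_\star T}\},\qquad
\{d_{A,n}(\eta,\eta_0)\le\hat M_2\sqrt{s_\star}\,\epsilon_n,\ d_{B,n}(\eta,\eta_0)\le\hat M_2\epsilon_n\},
\]
with $\hat M_1,\hat M_2$ sufficiently large. If $K_1s_\star\ge1$, the first set contains $\Theta_n$ by (D3) and the second contains $\cH_n^\circ$, so \eqref{old} implies (D2$^*$). If $K_1s_\star<1$, then $\theta_0=0$ and $\Pi^\infty=\delta_0$, and every conclusion of this section follows from Theorem~\ref{t1} alone. Thus our result contains theirs.
\end{remark}

\subsection{Model selection consistency}

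The corresponding theorem of \cite{JG} requires $A_4>1$ and $a<A_4-1$.

\begin{theorem}[Selection, no supersets]\label{t6}
Assume the conditions of Theorem~\ref{t5}, and that $s_\star\lesssim p^a$ for some $a<A_4$. Then $\E_0\Pi(S_\theta\supsetneq S_0\mid Y)\to0$.
\end{theorem}

\begin{corollary}[Selection consistency and Bernstein--von Mises]\label{cor}
Suppose in addition that
\[
\min_{j\in S_0}|\theta_{0,j}|>\frac{K_5\sqrt{s_0\log p}}{\phi_2((K_4+1)s_0)\norm X_*}.
\]
Then $\E_0\Pi(S_\theta\ne S_0\mid Y)\to0$ and $\E_0\norm{\Pi(\theta\in\cdot\mid Y)-\N(\hat\theta_{S_0},\Gamma_{S_0}^{-1})\otimes\delta_0}_{\rm TV}\to0$.
\end{corollary}

\section{Applications}\label{s5}

Suppose that $\xi_\eta$ does not depend on $\eta$, and take $H=0$ and $\zeta=\eta$. Then (C6) and (D1) hold, $\beta_n=j_n=0$, and (D2$^*$) becomes
\[
\Big(e_n+\frac{a_nT}n\Big)T^2\to0.
\]
Condition (C) is verified for the examples in \cite[Appendix B]{JG}, with explicit $a_n$, $e_n$ and $s_\star$. Taking that verification as given, the growth condition for the distributional approximation changes as follows.

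\begin{center}
\begin{tabular}{lll}
\hline
Model & Condition in \cite{JG} & Condition here\\
\hline
Missing components & $c_n(s_0^2\vee\log c_n)(s_0\log p)^3=o(n)$ & $c_n(s_0\log p)^3=o(n)$\\
Parametric correlation & $s_0^5\log^3p=o(n)$ & $s_0^3\log^3p=o(n)$\\
Mixed effects & $s_0^5\log^3p=o(n)$ & $s_0^3\log^3p=o(n)$\\
Sparse precision matrix & $(s_\star\vee\overline m)^2T^3=o(n)$ & $T^3=o(n)$\\
Heteroskedastic errors & $J(s_\star^2\vee J)T^3=o(n)$ & $JT^3=o(n)$\\
\hline
\end{tabular}
\end{center}

In the first row, each pair of responses is observed together in a fraction at least of order $1/c_n$ of the sample. In the last row, the variance function is $\alpha$-H\"older and $J\asymp(n/\log n)^{1/(2\alpha+1)}$ splines are used. If $s_0\le\bar s_\star$, then $T\asymp J\log n$ and our condition holds for $\alpha>3/2$. The earlier condition requires $\alpha>2$.

\appendix

\section{Proofs for the main results}\label{sA}

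We begin with some direct consequences of the assumptions. Let $V_{\eta,i}$ be the $i$th block of $V_\eta$ and put $x_i=\frn{V_{\eta,i}-I}^2$. By (C4), (C1) and the triangle inequality through $\eta'$, every $\eta\in\cH$ satisfies
\begin{equation}\label{blocks}
\bar x:=\frac1n\sum_ix_i\asymp d_{B,n}^2(\eta,\eta_0),\qquad \spn{V_\eta-I}^2\le\max_ix_i\lesssim e_n+a_n\bar x.
\end{equation}
Fix $\delta=\min(A_4/10,1/2)$. By \eqref{prior}, $\pi_p(s)\le p^{-9\delta s}$ for all $s$, and hence $\pi_p(0)\ge1/2$. Let
\[
\cD=\{\theta:S_\theta=S_0,\ \norm X_*\norm{\theta-\theta_0}_1\le1\},
\]
so that $\norm{X(\theta-\theta_0)}\le1$ on $\cD$. The unit $\ell_1$-ball in $\R^s$ has volume $2^s/s!$. Therefore \eqref{prior} and (C3) give a constant $C_0$ with
\begin{equation}\label{ball}
\Pi(\cD)\ge\frac{\pi_p(s_0)}{\binom p{s_0}s_0!}\Big(\frac\lambda{\norm X_*}\Big)^{s_0}e^{-\lambda\norm{\theta_0}_1-L_3}\gtrsim p^{-C_0s_0}.
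\end{equation}

\subsection{Proof of Theorem~\ref{t1}}

\begin{lemma}\label{transfer}
Under {\rm(C1)--(C4)} there is a constant $K_0$ with the following property. If $\cB=\cB(Y)\subset\R^p\times\cH$ satisfies
\[
\int\PP_{\theta,\eta}\{(\theta,\eta)\in\cB(Y)\}\,d\Pi(\theta,\eta)=o(e^{-K_0T}),
\]
then $\E_0\Pi(\cB\mid Y)\to0$.
\end{lemma}

\begin{proof}
The set $\cD\times\{d_n(\eta,\eta_0)\le\bar\epsilon_n\}$ has prior mass at least $e^{-CT}$, by \eqref{ball} and (C2). On this set, \eqref{blocks} gives $\spn{V_\eta-I}=o(1)$ and $\frn{V_\eta-I}^2+\norm\mu^2\lesssim T$. So $\E_0\Lambda^{-1}\le e^{CT}$ there, by \eqref{inverse}. By Lemma~\ref{elem}(i) with $x=e^T$, there is $K_0$ such that $\int\Lambda\,d\Pi\ge e^{-K_0T}$ with probability at least $1-e^{-T}$. Hence
\[
\E_0\Pi(\cB\mid Y)\le e^{-T}+e^{K_0T}\,\E_0\int_{\cB}\Lambda\,d\Pi.
\]
By Fubini's theorem, the last expectation is the integral in the statement.
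\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We have $\Pi(s_\theta>K_1s_\star)\le2e^{-9\delta K_1T}$. Lemma~\ref{transfer} applies once $9\delta K_1>K_0$.
\end{proof}

\subsection{Proof of Theorems~\ref{t2} and~\ref{t3}}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\mathcal F=\{s_\theta\le K_1s_\star,\ \norm\theta_\infty\le p^2/\lambda\}\times\cH_n$. We have $\Pi(\norm\theta_\infty>p^2/\lambda)\le pe^{-p^2}$ and $T=o(p^2)$. So the posterior concentrates on $\mathcal F$, by (C5), Lemma~\ref{transfer} and Theorem~\ref{t1}. Note also that $\gamma_n\gtrsim1$. Indeed, a comparison of prior masses shows that $\cH_n$ meets the ball in (C2), on which the eigenvalues of $\Delta_\eta$ are bounded.

We first bound $\Lambda$ on $\mathcal F$. Put $\tau=1/(n\overline m)\le1/n_*$, and let $\varrho=\tau/(6\gamma_n\sqrt n)$ be the radius in (C5). Cover $\mathcal F$ by cells in which $S_\theta$ is fixed, $\theta$ lies in a cube of side $\varrho/(p\norm X_*)$, and $\eta$ lies in a $d_n$-ball of radius $\varrho$. By \eqref{prior} and (C5), $e^{Cn\epsilon_n^2}$ cells suffice. Within a cell, the means of $Y$ differ by at most $3\sqrt n\varrho=\tau/(2\gamma_n)$, and the covariances by at most $2\sqrt n\varrho=\tau/(3\gamma_n)$ in Frobenius norm.

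Standardize $Y$ by its mean and covariance at one point of $\mathcal F$ in the cell. Every law in the cell then becomes some $\N(\mu',V')$ with $\spn{V'-I}\le\tau/3$ and $\norm{\mu'}^2\le\tau^2/(4\gamma_n)\le C\tau^2$. Since $\norm{z-\mu'}^2\ge(1-\tau)\norm z^2-\norm{\mu'}^2/\tau$, its density is at most
\[
\{2\pi(1-\tau/3)\}^{-n_*/2}\exp\Big\{C\tau-\frac{(1-\tau)\norm z^2}{2(1+\tau/3)}\Big\}.
\]
This function has integral $(1+O(\tau))^{n_*/2}e^{C\tau}=O(1)$. Summing over the cells gives a function $\bar p$ that dominates every $p_{\theta,\eta}$ on $\mathcal F$ and satisfies $\E_0(\bar p/p_0)=\int\bar p\le e^{Cn\epsilon_n^2}$. By Markov's inequality, with probability tending to one, $\Lambda\le y:=e^{(C+1)n\epsilon_n^2}$ on all of $\mathcal F$.

Now Lemma~\ref{elem}(ii) gives $\PP_{\theta,\eta}(\Lambda\le y)=\E_0\Lambda\one\{\Lambda\le y\}\le\sqrt y\,e^{-nR_n}$. Since $T\lesssim n\epsilon_n^2$, Lemma~\ref{transfer} applies to $\cB=\{R_n>K_2\epsilon_n^2,\ \Lambda\le y\}$ when $K_2$ is large.
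\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Theorems~\ref{t1} and~\ref{t2} we may assume that $s_\theta\le K_1s_\star$ and $nR_n\le K_2T$. Let $v_k$ be the eigenvalues of $V_\eta$ and put $x^*=\max_ix_i$. Since $\log\{1+(v-1)^2/(4v)\}\gtrsim(v-1)^2\wedge1$ for $v>0$, formula \eqref{affinity} gives
\[
T\gtrsim\sum_k\{(v_k-1)^2\wedge1\}\ge\sum_i(x_i\wedge1)\ge\frac{n\bar x}{1\vee x^*}.
\]
By \eqref{blocks}, $x^*\lesssim(e_n+a_n\epsilon_n^2)(1\vee x^*)$, which forces $x^*<1$. Hence $nd_{B,n}^2(\eta,\eta_0)\asymp n\bar x\lesssim T$ and all $v_k\le2$. Formula \eqref{affinity} now gives $\norm\mu^2\lesssim T$, so $(\theta,\eta)\in\mathcal A_n$. By (C6),
\[
2c(\norm u^2+\norm w^2)\le\norm{u+w}^2\lesssim\norm\mu^2+nd_{A,n}^2(\eta_*,\eta_0)\lesssim T.
\]
This bounds $\norm{X(\theta-\theta_0)}$ and $d_{A,n}(\eta,\eta_0)$. The other two bounds follow from the definitions of $\phi_1$ and $\phi_2$, because $s_{\theta-\theta_0}\le K_1s_\star+s_0$.
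\end{proof}

\subsection{Proof of Theorem~\ref{t4}}

The first lemma removes the nuisance parameter, and the second analyzes what is left. Both are used again for Theorem~\ref{t5}.

\begin{lemma}\label{reduce}
Assume {\rm(C)} and $j_n<\infty$. There is a random function $h$ on $\Theta_n$ with
$|h(\theta)|\le C\omega_n\norm{g_\theta}+j_n$
such that the probability measure $Q(d\theta)\propto\one_{\Theta_n}(\theta)\Lambda^\star(\theta)e^{h(\theta)}\Pi(d\theta)$ satisfies
\[
\E_0\norm{\Pi(\theta\in\cdot\mid Y)-Q}_{\rm TV}\to0.
\]
\end{lemma}

\begin{proof}
Define the data-dependent set
\[
G=\big\{\zeta\in\cH_n^\circ:\ |g_\vartheta^T(V_\zeta^{-1}-I)U|\le M\kappa_n\sqrt T\,\norm{g_\vartheta}\ \text{ for all $\vartheta$ with }s_\vartheta\le K_1s_\star\big\}.
\]
We claim that the posterior of $(\theta,\zeta)$ concentrates on $\Theta_n\times G$. Fix $(\theta,\eta)$ satisfying the bounds of Theorems~\ref{t1} and~\ref{t3}, and let $\zeta=\tilde\eta_n(\theta,\eta)$ and $V=V_\eta=V_\zeta$. Then $\norm\mu+\norm{b_\zeta}\lesssim\sqrt T$, and $\spn{V-I}\lesssim\kappa_n\to0$ by \eqref{blocks}, with constants not depending on $M$. In particular $(\theta,\zeta)\in\Theta_n\times\cH_n^\circ$. Under $\PP_{\theta,\eta}$,
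\[
(V^{-1}-I)U=(V^{-1}-I)\mu+(V^{-1/2}-V^{1/2})Z,\qquad Z\sim\N(0,I),
\]
and both matrices have spectral norm $O(\kappa_n)$. The first term on the right thus has norm $O(\kappa_n\sqrt T)$. Applying Lemma~\ref{chisq} with $x=(K_0+1)T$ to the second term gives, for $M$ large,
\[
\PP_{\theta,\eta}(\zeta\notin G)\le3e^{-(K_0+1)T}.
\]
Lemma~\ref{transfer}, applied to the set of such $(\theta,\eta)$ with $\zeta\notin G$, proves the claim.

Since $\mu=g_\theta+b_\zeta$, we have the exact identity $p_{\theta,\eta}=\Lambda^\star(\theta)\,e^{r(\theta,\zeta)}\,p_{\theta_0,\zeta}$, where
\[
r(\theta,\zeta)=g_\theta^T(V_\zeta^{-1}-I)\big(U-b_\zeta-\tfrac12g_\theta\big)-g_\theta^T(I-H)b_\zeta.
\]
On $\Theta_n\times G$ we have $\spn{V_\zeta^{-1}-I}\lesssim\kappa_n$ and $\norm{b_\zeta}+\norm{g_\theta}\lesssim\sqrt T$. Together with the definition of $G$, this gives $|r|\le C\omega_n\norm{g_\theta}$.

Let $Q$ be the posterior law of $\theta$ conditioned on $(\theta,\zeta)\in\Theta_n\times G$. By the claim, it is asymptotically equal to the posterior in total variation. It has the stated form with
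\[
e^{h(\theta)}=\frac{\int_Ge^{r(\theta,\zeta)}p_{\theta_0,\zeta}(Y)\,d\Pi_{n,\theta}(\zeta)}{\int_Gp_{\theta_0,\zeta}(Y)\,d\Pi_{n,\theta_0}(\zeta)},
\]
because the denominator does not depend on $\theta$. The bound on $h$ follows from the bound on $r$ and the definition of $j_n$. On the event that $\Theta_n\times G$ has posterior mass zero, whose probability tends to zero, put $h=0$.
\end{proof}

\begin{lemma}\label{gauss}
Assume {\rm(C3)}, {\rm(C4)} and {\rm(D1)}, and put $t=(s_0\vee1)\log p$. Let $\nu$ be a nonrandom measure on $\{s_\theta\le K_1s_\star\}$ such that $\nu\ge\Pi$ on $\cD$ and
\begin{equation}\label{mass}
\int_{s_\theta=s}e^{-\delta\norm{g_\theta}^2/12}\,d\nu\le\pi_p(s)\qquad\text{for all }s.
\end{equation}
Let $h$ be a random function with $|h(\theta)|\le o(\sqrt t)\norm{g_\theta}+O(1)$, where the bounds are nonrandom and uniform in $\theta$. Then $Q\propto\Lambda^\star e^h\nu$ concentrates on
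\[
\{s_\theta\le Ks_0,\ \norm{X(\theta-\theta_0)}^2\le K's_0\log p\},
\]
for constants $K$ and $K'$ that do not depend on $\nu$, $h$ or $M$.
\end{lemma}

\begin{proof}
On $\cD$ we have $\norm{g_\theta}\lesssim1$, so $h\ge-o(t)$ and $\E_0(1/\Lambda^\star)=e^{\norm{g_\theta}^2}\lesssim1$. By \eqref{ball} and Lemma~\ref{elem}(i) with $x=\log p$, with probability tending to one,
\[
\int\Lambda^\star e^h\,d\nu\ge p^{-C_0s_0}e^{-\delta t}.
\]
Next, $\log\Lambda^\star\le(g_\theta^TU)^2/(2\norm{g_\theta}^2)$ whenever $g_\theta\ne0$. By Lemma~\ref{chisq} with $A=I$ and $x=\log p$, there is an event $\Omega$ of probability at least $1-3/p$ on which $\Lambda^\star(\theta)\le p^{4s_\theta+2}$ for all $\theta$. Since $\E_0(\Lambda^\star)^{1-\delta}=e^{-\delta(1-\delta)\norm{g_\theta}^2/2}$, Lemma~\ref{elem}(ii) gives
\[
\E_0\one_\Omega\Lambda^\star(\theta)\le p^{\delta(4s_\theta+2)}e^{-\delta\norm{g_\theta}^2/4}.
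\]
Also $h\le\delta\norm{g_\theta}^2/12+\delta t$. By \eqref{mass} and $\pi_p(s)\le p^{-9\delta s}$, for all $s$ and all $y\ge0$,
\[
\E_0\one_\Omega\int_{s_\theta=s,\ \norm{g_\theta}^2\ge y}\Lambda^\star e^h\,d\nu\le e^{3\delta t}p^{-5\delta s}e^{-\delta y/12}.
\]
Summing over $s$, we obtain for any positive integer $K$
\[
\E_0Q\big(s_\theta>Ks_0\text{ or }\norm{g_\theta}^2>Ks_0\log p\big)
\le o(1)+2p^{C_0s_0}e^{4\delta t}\big\{p^{-5\delta(Ks_0+1)}+\one\{s_0\ge1\}\,p^{-\delta Ks_0/12}\big\}.
\]
The indicator appears because $s_\theta=s_0=0$ forces $g_\theta=0$. If $s_0=0$, the right side is $o(1)+2p^{-\delta}$. If $s_0\ge1$, it tends to zero once $K>12(C_0/\delta+4)$.

This choice of $K$ does not involve $K_1$, so we may require $K_1\ge K+1$. Then $s_\theta\le Ks_0$ implies $s_{\theta-\theta_0}\le K_1s_\star$, and (D1) and (C4) give $\norm{X(\theta-\theta_0)}\lesssim\norm{g_\theta}$.
\end{proof}

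\begin{proof}[Proof of Theorem~\ref{t4}]
If $s_0>\bar s_\star$, then $s_\star=s_0$ and Theorems~\ref{t1} and~\ref{t3} apply. Otherwise combine Lemma~\ref{reduce} with Lemma~\ref{gauss}, taking for $\nu$ the restriction of $\Pi$ to $\Theta_n\supset\cD$. Here \eqref{mass} is trivial, and (D2) gives the required bound on $h$. The $\ell_1$ and $\ell_2$ bounds follow from the definitions of $\phi_1$ and $\phi_2$.
\end{proof}

\subsection{Proof of Theorems~\ref{t5} and~\ref{t6} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{t5}]
Let $1\le|S|\le K_1s_\star$. By (D1), (D3) and $\norm\cdot_1\ge\norm\cdot$, we have $\rho_{\min}(\Gamma_S)\gtrsim\norm X_*^2/s_\star$. So, by \eqref{prior}, uniformly in $S$,
\begin{equation}\label{eig}
\lambda^2/\rho_{\min}(\Gamma_S)\lesssim s_\star/n\to0.
\end{equation}
Completing the square gives
\[
\Big(\frac\lambda2\Big)^{|S|}\int e^{-\delta\norm{g_\theta}^2/12}\,d\theta_S\le\Big(\frac{3\pi\lambda^2}{\delta\rho_{\min}(\Gamma_S)}\Big)^{|S|/2}\le1.
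\]
Thus $\nu^\infty$ satisfies \eqref{mass}, and clearly $\nu^\infty\ge\Pi$ on $\cD$. By Lemma~\ref{gauss} with $h=0$, $\Pi^\infty$ concentrates on $\Theta_n$, provided that $M^2\ge K'$.

It remains to compare $\Pi^\infty(\cdot\mid\Theta_n)$ with the measure $Q$ of Lemma~\ref{reduce}. The density of $Q$ with respect to $\Pi^\infty(\cdot\mid\Theta_n)$ is proportional to $\exp\{h(\theta)-\lambda(\norm\theta_1-\norm{\theta_0}_1)\}$. Uniformly on $\Theta_n$, (D2$^*$) and (D3) give
\[
|h(\theta)|\lesssim\omega_n\sqrt T+j_n\to0,\qquad
\lambda\norm{\theta-\theta_0}_1\lesssim\sqrt{s_\star}\,\epsilon_n\lesssim T\kappa_n\le\omega_n\sqrt T\to0.
\]
So the density tends to one uniformly, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
By Theorem~\ref{t5} it suffices to bound $\sum_{S\supsetneq S_0}\E_0\hat w_S$. Let $S\supsetneq S_0$ have size $s=s_0+k\le K_1s_\star$, and let $P_S$ be the projection onto the column space of $(I-H)\tilde X_S$. Gaussian integration gives
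\[
\frac{\hat w_S}{\hat w_{S_0}}=\frac{\pi_p(s)\binom p{s_0}}{\pi_p(s_0)\binom ps}\cdot
\Big(\frac{\pi\lambda^2}2\Big)^{k/2}\Big(\frac{\det\Gamma_{S_0}}{\det\Gamma_S}\Big)^{1/2}\cdot e^{\norm{(P_S-P_{S_0})U}^2/2}.
\]
The first factor is at most $(A_2p^{-A_4}\cdot2K_1s_\star/p)^k$. The second is at most one by \eqref{eig}, since $\det\Gamma_S\ge\rho_{\min}(\Gamma_S)^k\det\Gamma_{S_0}$ by eigenvalue interlacing. The squared norm in the third factor has the $\chi^2_k$ distribution.

Choose $q\in(0,1)$ with $q(1+A_4-a)>1$. We have $\hat w_S\le1\wedge(\hat w_S/\hat w_{S_0})\le(\hat w_S/\hat w_{S_0})^q$, and there are at most $p^k$ sets $S$ for each $k$. Therefore
\[
\sum_{S\supsetneq S_0}\E_0\hat w_S\le\sum_{k\ge1}\big\{p\,(Cp^{a-1-A_4})^q(1-q)^{-1/2}\big\}^k\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (D2$^*$) implies (D2). The $\ell_2$ bound of Theorem~\ref{t4} and the lower bound on the signal show that the posterior concentrates on $\{S_\theta\supset S_0\}$. Theorem~\ref{t6} gives the first assertion. Theorem~\ref{t5} then gives $\E_0\hat w_{S_0}\to1$, and hence the second.
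\end{proof}

\section{Auxiliary results}\label{sB}

\begin{lemma}\label{elem}
Let $L$ and $L_u$, $u\in E$, be positive random variables.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\nu$ be a finite nonzero measure on $E$ and let $x>0$. With probability at least $1-1/x$,
\[
\int L_u\,d\nu(u)\ge\frac{\nu(E)}{x\sup_u\E_0L_u^{-1}}.
\]
\item For $y>0$ and $0<q<1$, $\E_0L\one\{L\le y\}\le y^q\,\E_0L^{1-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), normalize $\nu$. Jensen's inequality gives $(\int L_u\,d\nu)^{-1}\le\int L_u^{-1}d\nu$, and we apply Markov's inequality to the right side. For (ii), write $L=L^qL^{1-q}$.
\end{proof}

\begin{lemma}
Let $\Lambda$ be the likelihood ratio of $\N(\mu,V)$ to $\PP_0=\N(0,I)$. Let $v_k$ be the eigenvalues of $V$, and $\mu_k$ the coordinates of $\mu$ in a corresponding orthonormal eigenbasis. Then
\begin{equation}\label{affinity}
-\log\E_0\Lambda^{1/2}=\frac14\sum_k\Big[\log\Big(1+\frac{(v_k-1)^2}{4v_k}\Big)+\frac{\mu_k^2}{1+v_k}\Big].
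\end{equation}
If all $v_k\ge3/4$, then
\begin{equation}\label{inverse}
\log\E_0\Lambda^{-1}=\sum_k\Big[\frac12\log\Big(1+\frac{(v_k-1)^2}{2v_k-1}\Big)+\frac{\mu_k^2}{2v_k-1}\Big]\le\frn{V-I}^2+2\norm\mu^2.
\end{equation}
\end{lemma}

\begin{proof}
The expectations factorize in the eigenbasis. In one dimension, if $d=q+(1-q)v>0$, completing the square gives $\E_0\Lambda^q=v^{(1-q)/2}d^{-1/2}\exp\{-q(1-q)\mu^2/(2d)\}$. Take $q=1/2$ and $q=-1$.
\end{proof}

\begin{lemma}\label{chisq}
Let $Z\sim\N_{n_*}(0,I)$, let $A$ be a nonrandom $n_*\times n_*$ matrix, and let $x>0$ and $p\ge3$. With probability at least $1-3e^{-x}$,
\[
(g_\theta^TAZ)^2\le4\spn A^2\norm{g_\theta}^2(x+2s_\theta\log p)\qquad\text{for all }\theta\in\R^p.
\]
\end{lemma}

\begin{proof}
Fix a set $S$ of size $s$. The vectors $A^Tg_\theta$ with $S_\theta=S$ lie in a subspace of dimension at most $s+1$. Let $P$ be the projection onto it. Then $|g_\theta^TAZ|\le\spn A\norm{g_\theta}\norm{PZ}$ and $\E e^{\norm{PZ}^2/4}\le2^{(s+1)/2}$. By Markov's inequality, the asserted bound fails on this support with probability at most $2^{(s+1)/2}p^{-2s}e^{-x}$. There are at most $p^s$ supports of size $s$, and $\sum_{s\ge0}2^{(s+1)/2}p^{-s}\le3$.
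\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW} Barron, A., Schervish, M.~J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} 27, 536--561.

\bibitem{BK} Bickel, P.~J. and Kleijn, B.~J.~K. (2012). The semiparametric Bernstein--von Mises theorem. \emph{Ann. Statist.} 40, 206--237.

\bibitem{Cas} Castillo, I. (2012). A semiparametric Bernstein--von Mises theorem for Gaussian process priors. \emph{Probab. Theory Related Fields} 152, 53--99.

\bibitem{CSV} Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \emph{Ann. Statist.} 43, 1986--2018.

\bibitem{CLD} Chae, M., Lin, L. and Dunson, D.~B. (2019). Bayesian sparse linear regression with unknown symmetric error. \emph{Inf. Inference} 8, 621--653.

\bibitem{GGV} Ghosal, S., Ghosh, J.~K. and van der Vaart, A.~W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.

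\bibitem{JG} Jeong, S. and Ghosal, S. (2021). Unified Bayesian theory of sparse linear regression with nuisance parameters. \emph{Electron. J. Stat.} 15, 3040--3111. arXiv:2008.10230.

\bibitem{Kle} Kleijn, B.~J.~K. (2021). Frequentist validity of Bayesian limits. \emph{Ann. Statist.} 49, 182--202. arXiv:1611.08444.

\bibitem{LL} Li, H. and Lu, X. (2026). Bernstein--von Mises theorem for sparse generalized linear models. arXiv:2605.27137.

\bibitem{NJG} Ning, B., Jeong, S. and Ghosal, S. (2020). Bayesian linear regression for multivariate responses under group sparsity. \emph{Bernoulli} 26, 2353--2382.

\bibitem{Rosa} Rosa, P. (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem{Ros} Rossell, D. (2022). Concentration of posterior model probabilities and normalized $L_0$ criteria. \emph{Bayesian Anal.} 17, 565--591. arXiv:1806.04071.

\bibitem{Sch} Schwartz, L. (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete} 4, 10--26.

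\bibitem{WH} Walker, S. and Hjort, N.~L. (2001). On Bayesian consistency. \emph{J. R. Stat. Soc. Ser. B} 63, 811--821.

\bibitem{Zha} Zhang, T. (2006). From $\epsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34, 2180--2210.

\end{thebibliography}

\end{document}
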